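# The Erdős–Pósa Property for Vertex-Cyclic and Acyclic Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiri, Kawarabayashi, Kreutzer and Wollan determined the strongly connected digraphs with the Erdős–Pósa property. They left open the corresponding problem for vertex-cyclic digraphs, in which every vertex lies on a cycle. We extend their classification to all weakly connected vertex-cyclic digraphs, for both butterfly and topological minors. We also prove that an acyclic digraph has the Erdős–Pósa property for butterfly minors if, and only if, it is upward planar.

## 1 Introduction

Erdős and Pósa [7] proved that the number of vertices needed to meet all cycles of a graph is bounded in terms of the maximum number of disjoint cycles. Robertson and Seymour [13] showed that the same holds for $H$-minors exactly when $H$ is planar. Reed, Robertson, Seymour and Thomas [12] proved it for directed cycles.

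**Definition 1.1.** Fix one of the relations "butterfly minor" and "topological minor". A digraph $H$ has the *Erdős–Pósa property* if for every $k$ there is a $b$ such that every digraph has $k$ disjoint subgraphs containing $H$ as a minor, or a set of at most $b$ vertices meeting all such subgraphs.

Our starting point is the main theorem of Amiri, Kawarabayashi, Kreutzer and Wollan.

**Theorem 1.2** ([1, Theorem 4.1]). *The strongly connected digraphs with the Erdős–Pósa property for butterfly (topological) minors are exactly the strongly connected butterfly minors of cylindrical grids (topological minors of cylindrical walls).*

The bounds in this theorem were made elementary in [9], and polynomial bounds were recently announced in [5]. Much less is known without strong connectivity, because directed tree decompositions only separate strongly connected subgraphs. For weakly connected vertex-cyclic digraphs, [1] states necessary conditions, proves the property for two cycles joined by an edge, and leaves the classification open. We solve this problem. A *chain* is a sequence of strong components, each joined to the next by one edge. See Section 4 for the full statement.

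**Theorem 4.1** (abridged). *Let $H$ be weakly connected and vertex-cyclic, but not strongly connected. Then $H$ has the Erdős–Pósa property for topological minors if, and only if, it is a unimodal chain of cycles of maximum degree 3. For butterfly minors the degree condition disappears, and there are exactly two further explicit families.*

This corrects two of the necessary conditions stated in [1, Theorem 5.2]; see Remark 4.11.

At the other extreme are acyclic digraphs. Briański, Hatzel, Okrasa and Pilipczuk [4] proved an Erdős–Pósa theorem for one rooted acyclic pattern, the tripod. They noted that they knew of no earlier non-trivial result for acyclic patterns except Menger's theorem. We obtain an exact analogue of the theorem of Robertson and Seymour.

**Theorem 5.1.** *An acyclic digraph has the Erdős–Pósa property for butterfly minors if, and only if, it is upward planar.*

Thus every oriented forest has the property. By [8], recognising the acyclic digraphs with the property is NP-complete. The positive half of Theorem 5.1 follows from a statement about arbitrary families of paths.

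**Theorem 5.2.** *For all $g,m$ there is a polynomial $p$ with the following property. Let $G$ have no acyclic grid of order $g$ as a butterfly minor, and let $\mathcal F$ be a family of non-empty subgraphs of $G$, each a union of at most $m$ directed paths. For every $k$, either $\mathcal F$ has $k$ disjoint members or at most $p(k)$ vertices meet all its members.*

## 2 Preliminaries

Digraphs are finite and have no loops or parallel edges, unless they are called multidigraphs. Cycles of length two are allowed. Paths, walks and cycles are directed unless stated otherwise, and "disjoint" means vertex-disjoint. A drawing is *upward* if it is plane and every edge rises strictly from its tail to its head. A digraph with such a drawing is *upward planar*.

A *component* is a strong component with at least two vertices. It is a *sink component* if it reaches no other component; *source components* are defined dually. In a strongly connected digraph, a *merge* is a vertex of in-degree at least 2 and a *fork* is a vertex of out-degree at least 2. If such vertices exist, they cut the digraph into *threads*, whose inner vertices have in- and out-degree 1.

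The *rank* $r(G)$ is the dimension of the cycle space of the underlying multigraph. Disjoint subgraphs of $G$ have total rank at most $r(G)$. A proper strongly connected subgraph of a strongly connected digraph has smaller rank.

A family of subgraphs has *congestion* $c$ if every vertex is in at most $c$ members. By Menger's theorem, the union of $n$ walks from $A$ to $B$ of congestion $c$ contains at least $n/c$ disjoint $A$–$B$ paths.

We use linear programming duality as follows. For every family of non-empty subgraphs and every $T>0$, one of these exists:

- a *fractional cover* of weight at most $T$, that is, non-negative vertex weights of total at most $T$ giving each member weight at least 1;
- a probability distribution on the family under which every vertex is used with probability at most $1/T$.

## 3 Models, Grids and Crossing Constructions

**Models.** To *split* a vertex $x$, redirect a non-empty set of its entering edges to a new vertex $x'$ and add the edge $(x',x)$, or do the same with all directions reversed. A *model* of $H$ is a digraph obtained from $H$ by splits in the butterfly case, and by subdivisions in the topological case.

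Equivalently, in a butterfly model each vertex $x$ becomes an in-branching and an out-branching sharing only their root $x$. Each edge $(x,y)$ is represented by an edge from the out-branching of $x$ to the in-branching of $y$, and every non-root leaf is an end of a representing edge. By [1, Lemma 3.2], containing $H$ as a minor is the same as containing a model of $H$.

Let $N$ be a model of $H$. Each edge $e=(x,y)$ of $H$ gives an $x$–$y$ path $N[e]$. Two of these paths share edges only in a common initial segment or only in a common final segment. Each subgraph $X\subseteq H$ gives a model $N[X]\subseteq N$ of the same rank. The components of $N$ are the digraphs $N[C]$ for the components $C$ of $H$.

**Grids and directed tree-width.** The *cylindrical grid* of order $n$ consists of $n$ concentric, equally oriented cycles and $2n$ radial paths directed alternately outwards and inwards. The *cylindrical wall* is obtained by splitting off both entering edges at each vertex of degree 4. The *acyclic grid* of order $n$ is the $n\times n$ grid with rows directed rightwards and columns downwards.

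By the directed grid theorem [11], every digraph of sufficiently large directed tree-width contains a prescribed cylindrical wall as a topological minor. It therefore also contains a prescribed acyclic grid as a butterfly minor. For small width we use the following variant of [1, Lemma 4.2].

**Lemma 3.1.** *Let $G$ have directed tree-width at most $w$ and non-negative vertex weights of total $W$. For every $\varepsilon>0$ there is a set $Z$ of at most $(w+1)W/\varepsilon$ vertices such that every strong component of $G-Z$ has weight less than $\varepsilon$.*

*Proof.* A directed tree decomposition [10] gives a rooted tree, a partition of $V(G)$ into bags $\beta(s)$, and sets $\Gamma(s)\supseteq\beta(s)$ of size at most $w+1$. Let $U_s$ be the union of the bags at and below $s$. A strongly connected subgraph meeting both $U_s$ and its complement meets $\Gamma(s)$, and also meets $\Gamma(s')$ for the parent $s'$ of $s$.

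Call a strongly connected subgraph *heavy* if its weight is at least $\varepsilon$. Choose a lowest $s$ such that $U_s$ contains a heavy subgraph. Then every heavy subgraph meeting $U_s$ meets $\Gamma(s)$. Put $\Gamma(s)$ into $Z$, delete $U_s$, and repeat. Each round removes weight at least $\varepsilon$. ∎

**Crossing constructions.** Our obstructions are variants of the grid attachments in [1]. Each contains $n$ models of $H$ of congestion 2, so at least $n/2$ vertices are needed to meet all models. If $H$ has the Erdős–Pósa property, it therefore contains any prescribed number of disjoint models once $n$ is large. We always choose $n$ in this way.

We start with copies $M^1,\dots,M^n$ of a model $M$ and denote copies by superscripts. To let two edges *cross*, subdivide both and identify an inner edge of one with an inner edge of the other. Different crossings are disjoint, so all new vertices have degree 3.

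**Definition 3.2 (cascade).** Let $K$ be a component of $M$ and let $f\in E(K)$. For every edge $e$ entering $K$ and every $q$, let $e^q$ cross $f^1,\dots,f^{q-1}$ in this order. The *centre* consists of the subdivided copies $K^1,\dots,K^n$ and the paths between them.

The components of a cascade are the copies of the components of $M$. Every path from outside the centre to $K^q$ meets all of $K^1,\dots,K^q$. Consequently:

> (†) Two subgraphs intersect if each contains an entire $K^q$, for some $q$, together with a path to it from outside the centre.

**Definition 3.3 (mesh).** Let $e=(u,v)$ be an edge of $M$ on no cycle. Let every $e^i$ cross all other $e^j$, in increasing order of $j$. The new vertices induce the *mesh*. The $2n$ edges joining it to the vertices $u^i,v^i$ are its *attachments*.

This creates no new cycle. Drawing the crossings in lexicographic order gives an upward drawing of the mesh and its attachments in a disc, with boundary order $u^1,\dots,u^n,v^1,\dots,v^n$. Consequently:

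> (‡) Two undirected paths through the mesh intersect if one joins $u^i$ to $v^i$ and the other joins $u^j$ to $v^j$.

## 4 The Erdős–Pósa Property for Vertex-Cyclic Digraphs

A *chain* consists of components $C_1,\dots,C_t$, where $t\ge2$, and *links* $e_i=(u_i,v_{i+1})$ with $u_i\in C_i$ and $v_{i+1}\in C_{i+1}$. The components $C_2,\dots,C_{t-1}$ are *inner*. In a model $N$, the *entry* of $N[C_i]$ is the first vertex of $N[e_{i-1}]$ in it, and its *exit* is the last vertex of $N[e_i]$ in it.

Suppose all $C_i$ are cycles. For inner $C_j$, let $a_j\ge0$ be the length of its $v_j$–$u_j$ path, and put $b_j=|C_j|-a_j$. An inner cycle $C_j$ *dominates* an inner cycle $C_i$ if $a_j\ge a_i$ and $b_j\ge b_i$. It dominates $C_i$, $i\in\{1,t\}$, if $|C_j|\ge|C_i|$. The chain is *unimodal* if every inner cycle dominates all earlier cycles or all later cycles.

Let $B$ be a connected multidigraph with all in- and out-degrees equal to 2. Replace every vertex $x$ by a path of length $\lambda(x)\ge0$, which receives its entering edges at the start and emits its leaving edges at the end. Replace every edge $a$ by a path of length $\lambda(a)\ge1$. We call the result a *stretching* $(B,\lambda)$. A split increases one value of $\lambda$ by one, and undoing a split decreases one. Hence the butterfly models of $(B,\lambda)$ are the stretchings $(B,\lambda')$ with $\lambda'\ge\lambda$, and a digraph that has a stretching as a model is itself a stretching.

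**Theorem 4.1.** *A weakly connected vertex-cyclic digraph $H$ has the Erdős–Pósa property for butterfly minors if, and only if, it is a strongly connected butterfly minor of a cylindrical grid or a chain of one of the following kinds.*

- **(A)** *A unimodal chain of cycles.*
- **(B)** *Two copies of a stretching $C$, linked from a fork to a merge, where $C$ is a butterfly minor of a cylindrical grid and its automorphism group is transitive on its forks.*
- **(C)** *At least three copies of a digraph $C$ consisting of a cycle and one chord, where each link goes from the fork of one copy to the merge of the next.*

*It has the property for topological minors if, and only if, it is a strongly connected topological minor of a cylindrical wall or a chain of kind (A) with maximum degree 3.*

Examples of $C$ in (B) are two cycles sharing a vertex, and the circulant on $\mathbb Z_{2n}$, $n\ge2$, with steps 1 and 2.

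By Theorem 1.2 we may assume that $H$ is not strongly connected. We prove necessity first and sufficiency afterwards.

### 4.1 Necessary Conditions

In this subsection $H$ has the Erdős–Pósa property for one of the two relations. So does the digraph obtained by reversing all its edges.

**Lemma 4.2.** *$H$ is a chain.*

*Proof.* Let $K$ be a sink component of minimum rank, and take a cascade for $M=H$, $K$ and any $f$. Suppose a model $N$ has a component outside the centre. As $N$ does not fit into one copy of $H-V(K)$, it contains an edge leaving such a copy. This edge leads within $N$ to a sink component of $N$ in the centre, which by the choice of $K$ is an entire $K^q$. By (†), one of any two disjoint models therefore lies in the centre.

In that model every sink component is an entire $K^q$. The model uses no edge leaving this $K^q$ and is weakly connected, so it avoids $K^{q+1},\dots,K^n$. Hence $H$ has only one sink component. By symmetry it has only one source component.

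It remains to show that every edge $e=(u,v)$ between different components is a bridge. Suppose not, so that $r(H-e)<r(H)$, and build the mesh for $H$ and $e$. Let $N$ be a model with its source component in copy $i$ and its sink component in copy $j$. Every edge of $N$ lies on a walk between these components. As $v$ does not reach $u$, the model lies in these two copies, the mesh and the attachments.

Suppose $i\ne j$. Every path $N[g]$ meeting the mesh uses the attachments at $u^i$ and $v^j$, so these paths coincide in the mesh. Let $U$ be the part of $H$ reaching $u$ and let $W$ be the part reachable from $v$. These are disjoint, and
$$r(N)\le r(U)+r(W)\le r(H-e)<r(H),$$
a contradiction. Thus $i=j$. Since $N$ does not fit into $H-e$, it contains a $u^i$–$v^i$ path through the mesh. By (‡), no two models are disjoint, a contradiction. ∎

Fix $j$. A *prefix* is a copy of the part of a model before its $j$-th component, and a *suffix* is a copy of the part after it. The remaining constructions consist of a centre, prefixes that no edge enters, and suffixes that no edge leaves. In all of them:

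> (∗) For every model $N$, the component $N[C_j]$ lies in the centre.

Indeed, a prefix containing $N[C_j]$ would contain all of $N[C_1],\dots,N[C_j]$, whose total rank is too large. The same applies to suffixes.

**Lemma 4.3.** *Every $C_j$ has the Erdős–Pósa property.*

*Proof.* Given $G$, attach a private prefix and suffix to every vertex. By (∗), disjoint models of $H$ give disjoint models of $C_j$ in $G$. Every model of $C_j$ in $G$ extends to a model of $H$. So a set meeting all models of $H$ gives one meeting all models of $C_j$ in $G$, by moving each new vertex to its point of attachment. ∎

**Lemma 4.4.** *All components of $H$ have the same rank $\rho$. Moreover, let $M$ be a model, let $i<j$, and let $f$ be an edge of $K=M[C_j]$. There is a model $N$ such that:*

1. *$N[C_i]$ is $K$ with $f$ subdivided;*
2. *its exit is a subdivision vertex;*
3. *if $i>1$, its entry is another subdivision vertex or the entry of $K$.*

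*Proof.* Take the cascade for $M,K,f$. By (∗) and equality of ranks, the $j$-th component of every model is an entire $K^q$. By (†), some model $N$ has its first $j$ components in the centre. Hence $r(C_i)\le r(C_j)$, and reversing all edges gives equality. So $N[C_i]$ is an entire $K^p$. Its outgoing link stays in the centre and thus leaves at a crossing. Its incoming link arrives at a crossing or at the original entry. Vertices of crossings have degree 3, so entry and exit differ. ∎

**Lemma 4.5.** *If $\rho=1$, then $H$ is of kind (A). In the topological case it has maximum degree 3.*

*Proof.* The second statement follows from Lemma 4.4 with $j=t$.

For the first, let $C_j$ be inner and take $n$ copies of $H$. Place $C_j^q$ at the point $(q,-q)$. Draw $e_{j-1}^q$ horizontally from the left and $e_j^q$ vertically downwards, and for $p<q$ let $e_j^p$ cross $e_{j-1}^q$ at $(p,-q)$. This creates no new cycle.

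By (∗), the $j$-th component of every model is a diagonal cycle. By planarity, for $p<q$ every path from a prefix to $C_j^q$ meets every path from $C_j^p$ to a suffix. So one of any two disjoint models has all its first $j$ components, or all its last $t-j+1$ components, on the diagonal. Splits never decrease $a_i$, $b_i$ or $|C_i|$. Hence $C_j$ dominates all earlier or all later cycles. ∎

**Lemma 4.6.** *If $\rho\ge2$, then we are in the butterfly case and $H$ is of kind (B) or (C).*

*Proof.* Let $i<j$ and choose a model $M$ in which $K=M[C_j]$ has maximum degree 3. In the topological case $M=H$ will do, by Lemma 4.3 and Theorem 1.2. Then $K$ has equally many merges and forks, and at least one of each.

**Claim 1.** *The vertex $u_i$ is a fork of $C_i$.*

Suppose not. In the model of Lemma 4.4, the exit of $N[C_i]$ lies in the out-branching of $u_i$. Walk backwards from the exit to the first merge or fork of $N[C_i]$. This vertex is a fork exactly when the corresponding walk from $u_i$ in $C_i$ stops at a fork, so its type does not depend on $f$. But we may choose $f$ with its tail at a merge, or with its tail at a fork. ⊣

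In the topological case the exit is $u_i$ itself and has degree 2 in its component, contrary to Claim 1. So we are in the butterfly case. By symmetry, every $v_j$ is a merge.

**Claim 2.** *The components are isomorphic stretchings whose automorphism groups are transitive on forks.*

Within $N[C_i]$, the out-branching of $u_i$ contains a fork, and it contains no merge except possibly its root. So the thread through the exit has a fork as an end. As $f$ is arbitrary, no thread of $K$ joins two merges. The threads leaving merges therefore match the merges to the forks, and $K$ is a stretching. Hence $C_i=(B_i,\lambda_i)$ and $C_j=(B_j,\lambda_j)$ are stretchings. Write $\bar u_i$ and $\bar v_i$ for the vertices of $B_i$ whose paths contain $u_i$ and $v_i$.

Let $x\in V(B_j)$, and let $y$ be $x$ or an edge leaving $x$. Lengthen the path of $y$ by one split and apply Lemma 4.4 to an edge of this path. We get an isomorphism $\varphi_y:B_i\to B_j$ with
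$$\varphi_y(\bar u_i)=x,\qquad \lambda_i(z)\le\lambda_j(\varphi_y(z))\quad\text{whenever }\varphi_y(z)\ne y.$$
Taking $y=x$ shows that the sum of $\lambda_i$ over edges is at most that of $\lambda_j$. Taking an edge $y$ shows the same for the sums over vertices. Reversing all edges gives equality in both cases.

So for an edge $y$ the map $\varphi_y$ preserves vertex lengths, and $\lambda_j(x)=\lambda_i(\bar u_i)$. As $x$ is arbitrary, all vertex lengths in $B_i$ and $B_j$ agree. The map $\varphi_x$ preserves edge lengths too. It thus gives an isomorphism $C_i\to C_j$ taking $u_i$ to any prescribed fork. ⊣

If $t=2$, Lemma 4.3 and Theorem 1.2 now give (B). Let $t\ge3$ and take $i=2$, $j=3$. By Lemma 4.4(3), we have $\varphi_x(\bar v_2)\in\{\bar v_3,x\}$, and for an edge $y=(x,x')$ we have $\varphi_y(\bar v_2)\in\{\bar v_3,x'\}$. Choosing $y=x=\bar v_3$ gives $\bar v_2=\bar u_2$. An edge $(x,x')$ with $x\notin\{\bar v_3,x'\}$ would then give a contradiction. So $B_3$ has one vertex, and each component consists of a *spine* from the merge to the fork and two *return threads*.

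It remains to show that one return thread is a single edge. Suppose not. Obtain $M$ by splitting off the two edges of $C_3$ entering $v_3$. The new edge $f$ lies on the spine of $K=M[C_3]$, before the entry. In copy $p$, subdivide $f$ by vertices
$$y_{p,n},\dots,y_{p,p+1},\ x_{p,p+1},\dots,x_{p,n}$$
in this order. Route $e_2^q$ through $x_{1,q},y_{1,q},\dots,x_{q-1,q},y_{q-1,q}$. This gives $n$ models of congestion 2.

Each component of the centre is some $K^p$ with nested backward edges $(x_{p,q},y_{p,q})$. If a strongly connected subgraph of rank 2 uses backward edges, the innermost one is a return thread of length 1. So $K^p$ is the only model of $C_3$ in its component. Both (∗) and (†) hold, so some model $N$ has its first three components in the centre.

The exit of $N[C_2]=K^p$ is then some $y_{p,q}$, and its entry is some $x_{p,q'}$ or $v_3^p$. Thus the exit precedes the entry on the spine. This is impossible, since on the spine the in-branching of $v_2$ comes before the out-branching of $u_2$. ∎

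### 4.2 The Positive Instances

We first find many models of bounded congestion, and then make them disjoint. The first step needs a coloured form of Menger's theorem. Matroids of linkable sets are used in a related way in [4].

**Lemma 4.7.** *For all $n,s$ there is a $g(n,s)$ with the following property. Let $X_1,\dots,X_s$ be disjoint vertex sets in a digraph, each partitioned into colour classes. Suppose every $S$–$T$ walk visits each $X_l$ exactly once. Then either at most $g(n,s)$ vertices and classes meet all $S$–$T$ paths, or there are $n$ disjoint $S$–$T$ paths no two of which meet the same class.*

*Proof.* Let $s=1$ and delete all vertices on no $S$–$T$ walk. The subsets of $X_1$ that can be linked from $S$ by disjoint paths form a matroid, as do those that can be linked to $T$. Let $Y$ be a maximal set that is independent in both and has distinct colours. Its two linkages meet only in $Y$, as otherwise some $S$–$T$ walk would avoid $X_1$. So we are done if $|Y|\ge n$.

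Otherwise, every vertex of $X_1$ has a colour of $Y$ or is spanned by $Y$ in one of the matroids. By Menger's theorem, $|Y|$ vertices separate each span from $S$ or $T$, respectively. So $g(n,1)=3n$ suffices.

For $s>1$ put $n'=3n+1$ and $g(n,s)=g(n',s-1)+sn'^2$. Suppose the first outcome fails. Apply induction to $X_1,\dots,X_{s-1}$ a total of $n'$ times, each time deleting all classes of all $s$ sets met by earlier paths. We obtain $n'$ linkages of $n'$ paths each.

In their union, every class of $X_1,\dots,X_{s-1}$ has at most one vertex. Given $3n$ vertices and classes of $X_s$, some linkage avoids the classes and one of its paths avoids the vertices. The case $s=1$, applied to the union and $X_s$, finishes the proof. ∎

Let $M$ be a model of a chain in a digraph $G'$. A strong component of $G'$ is *special* for $M$ if it contains a component of $M$. The intersections of $M$ with its special components are its *pieces*. Consecutive pieces are joined through possibly empty paths outside the special components, which we call *connectors*.

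A family of models is *separated* if no strong component is special for two members and, for each $l$, their $l$-th connectors are disjoint. Such a family has congestion $t$.

**Lemma 4.8.** *For every chain $H$ and all $w,n$ there is a $b$ such that, if $G$ has directed tree-width at most $w$, then either at most $b$ vertices meet all models of $H$, or some $G-Z$ has a separated family of $n$ models.*

*Proof.* The *pattern* of a model in $G'=G-Z$ records which of its components lie in the same piece. There are at most $2^{t-1}$ patterns.

For a pattern with $s$ pieces, build a network from disjoint copies $G_1,\dots,G_{s-1}$ of $G'$ and sets $X_1,\dots,X_s$. The set $X_l$ has one node for each $l$-th piece of a model with this pattern, coloured by the strong component containing it. Each piece has a first vertex on its incoming link and a last vertex on its outgoing link, where these links exist. For each edge $(x,y)$ between distinct strong components of $G'$ and each $l<s$, add edges

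- from the nodes of $X_l$ with last vertex $x$ to the copy of $y$ in $G_l$;
- from the copy of $x$ in $G_l$ to the nodes of $X_{l+1}$ with first vertex $y$;
- from the nodes of $X_l$ with last vertex $x$ to the nodes of $X_{l+1}$ with first vertex $y$.

Every model with this pattern gives an $X_1$–$X_s$ path. Conversely, every such path gives a model. Its pieces and connectors are disjoint because a walk never returns to a strong component it has left.

Choose $\varepsilon>0$ with $\varepsilon\, g(nt^2,s)<2^{-t}$ for all $s\le t$, and put $T=2(w+1)t/\varepsilon$.

Suppose first that the models have a fractional cover of weight at most $T$. By Lemma 3.1, choose a bounded set $Z$ such that all strong components of $G-Z$ have weight less than $1/(2t)$. In each network, every $X_1$–$X_s$ path then has weight at least $1/2$ in the copies $G_l$, whose total weight is at most $tT$. Apply the max-flow min-cut theorem with unlimited capacity on the piece nodes. It gives at most $2tT$ vertices of the copies meeting all these paths. Together with $Z$, these sets for all patterns meet every model.

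Otherwise, take a random model that uses each vertex with probability at most $1/T$. Fix a vertex $c_i$ in each $C_i$, and give $v\in V(G)$ as weight the probability that it represents some $c_i$. The total weight is $t$. Apply Lemma 3.1 with $\varepsilon$ to get $Z$.

The model avoids $Z$ with probability at least $1/2$. So for some pattern it gives a path in the corresponding network with probability at least $2^{-t}$. Every vertex and every class is used with probability at most $\varepsilon$. Lemma 4.7 therefore gives $nt^2$ disjoint paths, no two meeting the same class. Each resulting model shares a special component with fewer than $t^2$ others. Hence $n$ of them form a separated family. ∎

From now on $H$ is one of the chains listed in Theorem 4.1 for the relation considered, and $h=|V(H)|$. A *unit* is any cycle in case (A), and a model of $C$ in cases (B) and (C).

**Lemma 4.9.** *For every $k$ there is an $n$ with the following property. If $G$ contains $n$ disjoint paths and $n$ units in distinct strong components, and every path meets every unit, then $G$ has $k$ disjoint models of $H$.*

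*Proof.* All paths visit these strong components in the same order. Call a vertex of a model of $C$ *deep* if it is at distance at least $h$ from both ends of its thread. The number of vertices that are not deep is bounded in terms of $h$.

In case (B), transitivity on forks shows that every deep vertex can serve as the exit for $C_1$. Likewise, it can serve as the entry for $C_2$. For two consecutive units, choose a path whose last vertex in the former and first vertex in the latter are deep. The segment between these vertices completes a model. Disjoint consecutive pairs give disjoint models.

In cases (A) and (C), say that a pair $(L,L')$ of distinct paths *works* at a unit $K$ if the strong component containing $K$ has a unit $K'$ that can represent each $C_i$ with the first vertex of $L$ in $K'$ as entry and the last vertex of $L'$ in $K'$ as exit.

**Claim.** *There is an $r=r(h)$ such that, among any $r$ of the paths, some pair works at $K$.*

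In case (A), we only need an entry and an exit at distance at least $h$ in both directions around $K$. So $r=2h+2$ suffices.

In case (C), deep vertices $\alpha,\beta$ can serve as entry and exit in each of these situations:

- they lie on different threads;
- both lie on the spine, and $\beta$ is at least $h$ steps after $\alpha$;
- both lie on one return thread, and $\alpha$ is at least $h$ steps after $\beta$.

Discard the paths whose first or last vertex in $K$ is not deep, and suppose no pair works. Then all remaining first and last vertices lie on one thread. After discarding at most $h$ further paths, all last vertices precede all first vertices, or conversely.

Let $Z$ be a cycle of $K$ through this thread. It has a subpath $A$ containing all the first vertices and no last vertex, whose ends $\alpha_1,\alpha_2$ are the first vertices of paths $L_1,L_2$. Choose a remaining path $L$ that avoids all vertices within $h$ steps of $\alpha_1$ or $\alpha_2$ along $Z$, in either direction. It has a subpath from $A$ to $Z-A$ with no inner vertex or edge on $Z$.

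Adding this subpath to $Z$ gives a unit $K'$, in which $\alpha_1$ and $\alpha_2$ are deep and lie on different threads. Choose a fourth path $L'$ whose last vertex is deep in $K'$. Then $(L_1,L')$ or $(L_2,L')$ works. ⊣

Fix $r(t+1)$ paths. For large $n$, some $tk$ units have the same digraph of working pairs on these paths. This digraph has no independent set of size $r$, so by the Gallai–Milgram theorem it is covered by fewer than $r$ paths. It thus has a path $L_0,\dots,L_t$.

Divide the $tk$ units into $k$ consecutive groups of $t$. In each group, replace the $i$-th unit by a unit witnessing that $(L_{i-1},L_i)$ works, and use a segment of $L_i$ as the $i$-th link. The order of the strong components ensures that we obtain $k$ disjoint models. ∎

**Lemma 4.10.** *Let $n\ge8m^2+2m$. Let $Q_1,\dots,Q_n$ be disjoint paths with first vertices $q_1,\dots,q_n$. Let $R_1,\dots,R_n$ be disjoint paths of positive length such that $R_i$ ends at $q_i$ and otherwise avoids $Q_i$. Then their union contains $m$ disjoint paths, each starting at the first vertex of some $Q_i$ or $R_i$ and having some $Q_j$ as a proper final segment.*

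*Proof.* Start with $J=\{1,\dots,n\}$. For $j\in J$, follow $R_j$ backwards until it first meets a path $Q_i$ with $i\in J\setminus\{j\}$. Put $\pi(j)=i$, and let $W_j$ follow $Q_i$ to that vertex and then $R_j$ to $q_j$. If there is no such $i$, put $\pi(j)=j$ and $W_j=R_j$.

If $2m$ of the sets $\{j,\pi(j)\}$ are disjoint, select these indices $j$ and their paths $W_j$. Otherwise, remove from $J$ the union of a maximal disjoint family of these sets. It has fewer than $4m$ elements and contains $\pi(j)$ for every remaining $j$. Repeat with the new $J$. If $2m$ rounds pass without a selection, select distinct remaining indices $j_1,\dots,j_{2m}$, and take $W_{j_l}$ from round $l$.

In either case the selected paths $W_j$ have congestion 2, since each $Q_i$ and each $R_i$ is used at most once. Each $W_j$ meets the paths $Q_{j'}$ with selected indices only in its own end $q_j$. Menger's theorem gives $m$ disjoint paths in their union from their starts to their ends. Append the corresponding paths $Q_j$. ∎

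*Proof of Theorem 4.1.* Necessity follows from Lemmas 4.2–4.6. For sufficiency, let $G$ have no $k$ disjoint models of $H$.

Divide a large cylindrical wall into many bands of consecutive cycles, each containing a unit, and delete the inward edges between bands. Every cycle of the wall meets every outward radial path. So Lemma 4.9 gives $k$ disjoint models in the wall. Hence $G$ has bounded directed tree-width. By Lemma 4.8, it suffices to derive a contradiction from a sufficiently large separated family $M_1,\dots,M_n$.

**Claim 1.** *Assign to each model at most $t$ units lying in its special components. If $n$ is large enough, there is a subfamily of any prescribed size in which no unit assigned to one model meets another model.*

A unit of one model can meet another model only in a connector. Colour each pair $p<q$ either as clean or by a witness of an intersection: which model supplies the unit, the number of the unit, and the number of the connector. The two halves of a large monochromatic set that is not clean satisfy the hypothesis of Lemma 4.9. The claim follows from Ramsey's theorem. ⊣

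Apply Claim 1 to the components of the models. In the union of the remaining models, contract each $M_q[C_i]$ to a *terminal of type $i$*. Each model becomes a path $P_q$, and each terminal lies on only one of these paths.

**Claim 2.** *After passing to a large subfamily, no terminal lies on a cycle of $D=\bigcup_q P_q$.*

Only terminals of inner type can lie on cycles. For each such terminal $y\in P_q$ on a cycle, choose a cycle through $y$ that follows $P_q$ forwards from $y$ for as long as possible. Lift it to a cycle of $G$. In case (A) this is a unit. In case (C), it forms a unit together with the model of $C$ minus its chord at $y$, because the part outside that component can represent the chord.

Apply Claim 1 to these units. A cycle through $y$ in the smaller union must leave $P_q$ at a vertex of another path. By our choice, this vertex belongs to the unit of $y$, a contradiction. ⊣

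In case (A), let $p$ be the largest index of an inner cycle dominating all earlier cycles, or $p=1$ if there is none. By unimodality and transitivity, an inner $C_j$ dominates all earlier cycles if $j\le p$, and all later cycles if $j>p$. In cases (B) and (C), put $p=1$.

For $s\le p<s'$, an *$(s,s')$-path* is a path in $D$ from $y_s$ to $y_{s'}$ through distinct terminals $y_s,\dots,y_{s'}$ in this order, where the type of $y_i$ lies in $[i,p]$ for $i\le p$ and in $[p+1,i]$ for $i>p$. The component contracted to $y_i$ can then represent $C_i$. So disjoint $(1,t)$-paths give disjoint models of $H$.

The paths $P_q$ have congestion $t$, so Menger's theorem gives many disjoint $(p,p+1)$-paths. Suppose we have many disjoint $(s,s')$-paths $Q_i$ with $s>1$. We may assume that they all start at terminals of the same type $\sigma$. Apply Menger's theorem to the segments of the paths $P_q$ leading to these terminals from type $\sigma-1$. For at least a $1/t$ fraction of the $Q_i$, we obtain disjoint paths $R_i$ from type $\sigma-1$ to their starts.

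By Claim 2, $R_i$ meets $Q_i$ only in its end. Both $\sigma$ and $\sigma-1$ lie in $[s-1,p]$, so Lemma 4.10 gives many disjoint $(s-1,s')$-paths. Symmetrically, we can increase $s'$. After $t-2$ steps we have $k$ disjoint $(1,t)$-paths, provided $n$ was large enough. This is the required contradiction. ∎

**Remark 4.11.** Theorem 5.2 of [1] lists two conditions that our theorem shows to be unnecessary. The first is maximum degree 3 for butterfly minors; the proof there covers only topological minors. The second is that all inner components have maximum size. A chain of cycles of lengths $2,2,3,4$ with $a_2=a_3=1$ violates this. The digraph built from $k$ copies in [1, Lemma 5.5(5)] in fact has $\lfloor k/2\rfloor$ disjoint models, obtained by routing the first link from copy $i$ to copy $i+\lfloor k/2\rfloor$.

## 5 The Erdős–Pósa Property for Acyclic Digraphs

In this section we prove Theorems 5.1 and 5.2. All minors and models are butterfly minors and models.

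### 5.1 Excluding an Acyclic Grid

Grids are extracted from crossing linkages in [11, 12], and by temporal routing in [9]. We need a version for walks, and give a direct proof.

**Lemma 5.3.** *For every $g$ there is a $c\ge2$ with the following property. If $G$ has two families $\mathcal P,\mathcal Q$, each of $c$ disjoint walks, and every walk of $\mathcal P$ meets every walk of $\mathcal Q$, then $G$ contains the acyclic grid of order $g$ as a minor.*

*Proof.* We may assume that the directed tree-width of $G$ is bounded in terms of $g$. Put
$$a=g^4,\qquad b=g^3\,2^{a^2},\qquad \varepsilon=\frac1{100b^2},\qquad L=\frac1\varepsilon+1,$$
and let $c=2n$ with $n$ large. Mark one common vertex for each pair in $\mathcal P\times\mathcal Q$.

By Lemma 3.1, after deleting a number of vertices independent of $n$, every strong component has fewer than $\varepsilon n^2$ marks. Keep $n$ walks of each family that avoid the deleted vertices, and keep only their $n^2$ marks. Group the strong components, in topological order, into at most $L$ consecutive *windows* with at most $2\varepsilon n^2$ marks each. A window is *rich* for a walk if it contains at least $n/(5L)$ of its marks.

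In one of the families, at least $n/5$ walks have at least $b$ rich windows. To see this, suppose not and discard all such walks. At least $n^2/5$ of the remaining marks lie in a window rich for both of their walks. Let a window $W$ be rich for $\alpha_Wn$ remaining walks of $\mathcal P$ and $\beta_Wn$ of $\mathcal Q$. Then $\sum\alpha_W\le b$ and $\sum\beta_W\le b$, which gives the contradiction
$$\tfrac15\le\sum_W\min(2\varepsilon,\alpha_W\beta_W)\le\sqrt{2\varepsilon}\sum_W\frac{\alpha_W+\beta_W}2\le b\sqrt{2\varepsilon}<\tfrac15 .$$

Say the family is $\mathcal P$. Each of these walks $P$ admits at least $(n/(5L))^b$ sequences $(W_1,Q_1),\dots,(W_b,Q_b)$ with increasing windows such that the mark of $P$ and $Q_j$ lies in $W_j$. There are at most $(Ln)^b$ sequences in all. For large $n$, one sequence is shared by $a$ walks.

Shorten these walks to paths $P_1,\dots,P_a$ with the same ends. Each path meets every strong component of its walk, and each such component lies in one window. By adding detours to $Q_j$, we get a walk inside $W_j$ meeting all $a$ paths.

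Define a digraph $\Delta_j$ on $\{1,\dots,a\}$, with an edge $(i,i')$ if $W_j$ contains a $P_i$–$P_{i'}$ path with no inner vertex on any of the $a$ paths. Its vertices can be ordered so that each reaches all later ones. Some $g^3$ windows have the same digraph $\Delta$.

There are distinct $i_1,\dots,i_g$ such that each $i_l$ reaches $i_{l+1}$ in $\Delta$ by a path with fewer than $g$ edges and no inner vertex among $i_1,\dots,i_g$. This is clear if $\Delta$ has a path on $g$ vertices. Otherwise, fix a forward path for each pair and choose $g$ vertices at random. The expected number of triples of chosen vertices in which one lies inside the path of the other two is at most $\frac12a^2g(g/a)^3<1$.

Realise the path from $i_l$ to $i_{l+1}$ in $G$ by using one window per edge and following the intermediate paths $P_i$ between windows. This gives a *rung* from $P_{i_l}$ to $P_{i_{l+1}}$ with no inner vertex on a chosen path. Using successive windows, build rungs for $l=1,\dots,g-1$, and repeat this $g$ times. The chosen paths and the rungs contain a model of the acyclic grid. ∎

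For the next lemma and the proof of Theorem 5.2, let $G$ exclude the acyclic grid of order $g$, and let $c$ be as above.

**Lemma 5.4.** *There is a $b=b(g)$ such that, for any $c$ disjoint paths of $G$, at most $b$ vertices meet every path that meets all of them.*

*Proof.* It suffices to treat each order $Q_1,\dots,Q_c$ of the given paths separately. Take copies $G_1,\dots,G_{c-1}$ of $G$. For $l\le c-2$, join each vertex of $Q_{l+1}$ in $G_l$ to its copy in $G_{l+1}$. A path visiting $Q_1,\dots,Q_c$ in order lifts to a path from $Q_1$ in $G_1$ to $Q_c$ in $G_{c-1}$. So a bounded separator between these sets is all we need.

If there is none, Menger's theorem gives many walks in $G$, each meeting all $Q_i$ and consisting of $c-1$ paths, such that the $l$-th paths are disjoint for each $l$. By Ramsey's theorem, either $c$ of the walks are disjoint, or for some $l\ne l'$ there are $c$ of the $l$-th paths that all meet the same $c$ of the $l'$-th paths. Both outcomes contradict Lemma 5.3. ∎

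We call the set in Lemma 5.4 the *guard* of the $c$ paths. The next proof follows the scheme of Alon and Kleitman [2]: first bound the weight of a fractional cover, then round it.

*Proof of Theorem 5.2.* Suppose $\mathcal F$ has no $k$ disjoint members. Put
$$n=mck,\qquad L=5n^2m^2c,\qquad T=2b\,\bigl(nm(L+1)\bigr)^c .$$

**Claim.** *$\mathcal F$ has a fractional cover of weight at most $T$.*

Otherwise there is a random member $M$ that uses each vertex with probability at most $1/T\le1/L$. Every path $Q$ can be cut into at most $L+1$ disjoint *segments* such that, for each segment, the first vertex of $Q$ in $M$ lies in it with probability at most $2/L$.

We choose $M_1,\dots,M_n\in\mathcal F$ in turn, and cut each of their paths in this way. Let $Z_j$ be the union of the guards of all $c$-tuples of disjoint segments of $M_1,\dots,M_{j-1}$. Then $|Z_j|\le T/2$. We choose $M_j$ disjoint from $Z_j$, so it meets fewer than $mc$ segments of each earlier path.

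At step $j$, call a segment of $M_i$ *spoiled* if it meets some $M_{i'}$ with $i<i'<j$. There are at most $n^2m^2c$ spoiled segments. Since $\frac12+2n^2m^2c/L<1$, we can also require that $M_j$ meets an unspoiled segment of every earlier member that it meets at all.

Unspoiled segments of different members are disjoint, and $M_j$ avoids their guards. So $M_j$ meets fewer than $mc$ earlier members. Greedy colouring now gives $n/(mc)=k$ disjoint members, a contradiction. ⊣

Fix such a cover. Greedily choose paths, each containing weight at least $1/(2m)$ outside the earlier ones, until this is no longer possible. At most $2mT$ paths are chosen. Every member of $\mathcal F$ contains a path $P$ of weight at least $1/m$. Then $P$ shares weight at least $\eta=1/(4m^2T)$ with one chosen path.

Delete at most $cT/\eta$ vertices from each chosen path so that the remaining intervals have weight less than $\eta/c$. Then $P$ contains a deleted vertex or meets $c$ intervals of one chosen path. So the deleted vertices and the guards of all such $c$-tuples of intervals meet every member of $\mathcal F$. Their number is polynomial in $T$, and hence in $k$. ∎

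### 5.2 Digraphs That Are Not Upward Planar

Let $H$ be acyclic. A *block* is a maximal 2-connected subgraph of its underlying graph, with the inherited directions. For a model $N$, the *core* $N\langle B\rangle$ of a block $B$ is the union of the undirected cycles of $N[B]$. It is 2-connected, has rank $r(B)$, contains the edges representing $E(B)$, and contracts to $B$.

Let $\Gamma$ be a subgraph of $G$. For each end in $\Gamma$ of each edge outside $\Gamma$, attach there a pendant edge of the same direction. We call $\Gamma$ *exposed* if the result has an upward drawing with all new leaves on the outer face. For example, a mesh is exposed. If $\Gamma$ is exposed in $G$ and $N\subseteq G$, then $\Gamma\cap N$ is exposed in $N$.

A block $B$ is *flat* if, in some model $N$ of $H$, its core lies in an exposed subgraph.

**Lemma 5.5.** *A flat block $B$ lies in a connected exposed subgraph $\Gamma$ of $H$ that is a union of blocks and bridges. The drawing can be chosen so that the outer boundary of $\Gamma$ is an undirected cycle of $B$.*

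*Proof.* Take $N$ and $\Gamma$ as in the definition. We may always restrict $\Gamma$ to the closed disc bounded by the outer cycle of the core, and then to the weak component containing the core. It remains exposed, as we can truncate the edges that leave the disc.

We undo the splits one at a time, restricting $\Gamma$ after each. Say we contract $(x',x)$, the only edge leaving $x'$.

- If the edge is in $\Gamma$, extend the edges entering $x'$ alongside it to $x$.
- If only $x$ is in $\Gamma$, replace the corresponding pendant edge by several.
- If only $x'$ is in $\Gamma$, move it along the pendant edge to the outer face, and attach the further pendant edges there.
- If neither end is in $\Gamma$, nothing changes.

No other case occurs. An edge outside $\Gamma$ with both ends in $\Gamma$ has both ends in the core, and then $(x',x)$ would itself belong to the core.

We end with $N=H$. Every edge at a vertex inside the open disc belongs to $\Gamma$. Any other block has at most one vertex in $B$, so it lies in $\Gamma$ or has no edge there. ∎

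We use the following theorem of Bertolazzi et al. [3], in the form given in [6]. A connected acyclic plane digraph has an upward drawing with the same embedding and outer face if, and only if, its angles can be given sizes in $\{0,1,2\}$ such that:

1. an angle has size 1 exactly when it lies between an entering and a leaving edge;
2. the sizes at each vertex sum to 2;
3. the sum of $(\text{size}-1)$ is $-2$ on each inner face and $2$ on the outer face.

In a drawing, the size of an angle is the number of horizontal directions it contains.

**Lemma 5.6.** *If every block of $H$ is flat, then $H$ is upward planar.*

*Proof.* We show by induction that every connected union $F$ of blocks and bridges is upward planar. Pendant edges can be added to any upward drawing, and single blocks are covered by Lemma 5.5. So let $B$ be an end block of $F$, with cut vertex $x$.

Take $\Gamma$ from Lemma 5.5, put $A=F\cap\Gamma$, and let $F'$ be formed by the remaining edges of $F$. We may assume that $F'$ is non-empty. It is connected, meets $A$ only in $x$, and has an upward drawing by induction. The pendant edges standing for its edges at $x$ all lie in the unique outer angle of $A$ at $x$. Let $a$ be the size of this angle.

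Glue this angle to an angle of $F'$ at $x$ of maximum size $b$. We give the two new angles sizes of total $a+b-2$ that satisfy (1).

- If $b=2$, all edges of $F'$ at $x$ have the same direction. The choice is possible for $a=1$ and $a=2$. For $a=0$ it is possible because the pendant edges have the same direction as the two edges bounding the angle.
- If $b=1$, there are pendant edges of both directions, so $a\ge1$. For $a=2$, exactly one new angle gets size 1. For $a=1$, both get size 0, after reflecting $A$ if necessary.

Condition (2) is preserved. The sum in (3) for the face of $F'$ containing $A$ changes by
$$2-(a-1)-(b-1)+(a+b-4)=0 .$$
So $F$ is upward planar. ∎

**Lemma 5.7.** *If $H$ has a block that is not flat, then $H$ does not have the Erdős–Pósa property.*

*Proof.* We insert a mesh into an extremally chosen block. Let $B_0$ be a non-flat block with the most edges, and let $\mathcal B$ be the set of non-flat blocks isomorphic to $B_0$.

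For an edge $e$ on an undirected cycle of a model $J$ of $B_0$, consider the minimum number of sources of an undirected cycle through $e$. Choose $J$ and $e$ to maximise this number, and call it $z$. The maximum exists because $J$ has at most $|E(B_0)|$ vertices of out-degree at least 2. As $J$ is acyclic, $z\ge1$.

An undirected walk decomposes into maximal *runs* of forward edges or of backward edges. For distinct $B,B'\in\mathcal B$, let $d(B,B')$ be the least number of runs in an undirected walk with first edge in $B$ and last edge in $B'$. The *clusters* are the classes of the equivalence relation generated by $d=1$. A cluster is *large* if it has the maximum size among all clusters. The distance between clusters is the minimum distance between their blocks.

Consider a weak component of $H$ that has large clusters. An ordering $Y_1,\dots,Y_m$ of them has *cost*
$$(c_2,\dots,c_m,\infty),\qquad c_j=\min_{i<j}d(Y_i,Y_j).$$
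Call the weak component *critical* if it has an ordering whose cost is lexicographically least over all weak components and orderings.

In each critical component, fix such an ordering. Choose $B^*\in Y_1$ to be a leaf of the subtree of the block tree spanned by $Y_1$. Thus all other blocks of $Y_1$ are reached from $B^*$ through the same vertex of $B^*$. Replace $B^*$ by $J$. Take $n$ copies of the resulting model of $H$, and for each critical component build the mesh on the copies of $e$. Call the resulting digraph $G$. Its *sheets* are the weak components left after deleting the meshes.

Suppose $H$ has the Erdős–Pósa property. For large $n$, $G$ has more disjoint models than meshes. By (‡), some model $N$ contains no undirected $u^i$–$v^i$ path through any mesh.

**Claim 1.** *For $B\in\mathcal B$, the core $N\langle B\rangle$ is a copy, in some sheet, of a block of $\mathcal B$ that is not a chosen block $B^*$.*

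An undirected cycle of $N$ that uses an attachment passes through at least two sheets, by the choice of $N$. Each passage forms an undirected cycle of $J$ together with $e$, so it contains at least $z$ sources. The whole cycle thus has at least $2z$ sources. By the choice of $z$, the core uses no attachment.

The core does not lie in a mesh, because $B$ is not flat. It does not lie in a copy of $J-e$, whose rank is too small. So it lies in a copy of an unchanged block $B'$ of $H$.

Suppose $B'$ is flat, and take $\Gamma$ from Lemma 5.5. It has no edge of $B^*$, as $B^*$ is not flat. Replacing $B^*$ by $J$ creates no new edge direction at a vertex of $\Gamma$. So the copies of $\Gamma$ are exposed in $G$, and $B$ is flat, a contradiction. Hence $B'$ is not flat. The choice of $B_0$ now gives $N\langle B\rangle=B'\cong B$. ⊣

We call $B'$ the *image* of $B$.

**Claim 2.** *Let $B_1,B_2\in\mathcal B$ be distinct blocks of the same weak component. If their cores lie in one sheet, then $d(B_1',B_2')\le d(B_1,B_2)$. Otherwise, for the chosen block $B^*$ of the component containing their images,*
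$$d(B_1',B^*)+d(B^*,B_2')\le d(B_1,B_2)+1,\qquad d(B_1,B_2)\ge2 .$$

An optimal walk lifts along the paths $N[g]$ to a walk between edges of the two cores, with the same number of runs. Identifying all copies, contracting each mesh and undoing the splits does not increase the number of runs. This proves the first statement.

If the sheets differ, consider the first and the last edge of the walk that belongs to a copy of $J$, counting the mesh and its attachments. The part up to and including the first has at least $d(B_1',B^*)$ runs. The part from the last onwards has at least $d(B^*,B_2')$ runs. At most one run meets both parts, which gives the first inequality.

If $d(B_1,B_2)=1$, both images therefore lie in the cluster of $B^*$. The walk then enters and leaves the copies of $J$ at copies of the same vertex. As it is a single run, it projects to a non-trivial closed directed walk in a subdivision of $J$. This is impossible. ⊣

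By Claim 2, the cores of a cluster lie in one sheet, and their images are distinct blocks of one cluster. So each large cluster $Y$ is mapped onto a large cluster $Y'$, which by Claim 1 contains no chosen block.

Let $Y_1,\dots,Y_m$ be the fixed ordering of a critical component. Its images lie in one weak component $H'$. Let $j$ be the first index such that $Y_j$ and $Y_1$ are mapped to different sheets, or $j=m+1$ if there is none. Then $Y_1',\dots,Y_{j-1}'$ are distinct, and they begin an ordering whose initial costs are at most $c_2,\dots,c_{j-1}$.

If $j=m+1$, this shows that $H'$ is critical. Appending the cluster of its chosen block adds a finite entry in place of $\infty$, contrary to minimality.

If $j\le m$, then $H'$ has a mesh, and hence a chosen block $B^*$. Take $B_1\in Y_i$ with $i<j$, and $B_2\in Y_j$, at distance $c_j$. As $B_2'$ is not in the cluster of $B^*$, we have $d(B^*,B_2')\ge2$. Claim 2 gives $d(B_1',B^*)<c_j$. Appending the cluster of $B^*$ to $Y_1',\dots,Y_{j-1}'$ again contradicts minimality. ∎

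*Proof of Theorem 5.1.* Necessity follows from Lemmas 5.6 and 5.7.

For sufficiency, note that every upward planar digraph is a minor of an acyclic grid. Indeed, sweep an upward drawing from bottom to top, and represent the edges on the sweep line by disjoint paths in the lattice with steps $(\pm1,1)$. These paths can be spread apart without changing their order. At each vertex, the entering paths are consecutive, so we can merge them and then branch into the leaving paths.

If $H$ is upward planar, so is the disjoint union of $k$ copies of $H$. Hence a digraph without $k$ disjoint models of $H$ excludes a fixed acyclic grid. Every model is a union of at most $|V(H)|+|E(H)|$ paths, so Theorem 5.2 applies. ∎

## 6 Conclusion

We have classified the weakly connected vertex-cyclic digraphs with the Erdős–Pósa property for both minor relations, and all acyclic digraphs with the property for butterfly minors. This falls short of a classification of all digraphs. We have not treated digraphs with both trivial and non-trivial strong components, disconnected vertex-cyclic digraphs, or topological minors of acyclic digraphs. Our bounds for chains use Ramsey's theorem, and we do not know whether polynomial bounds hold in Theorems 4.1 and 5.1.
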